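\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{METRIC POTENTIAL:\\ POWERS OF A DISTANCE AS GREEN FUNCTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the kernel $d^{-s}$ of an arbitrary metric space is exactly the
Green function of a Markov process. We prove that it suffices that every subset
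$B$ have capacity at most $(\eps_0\diam B)^s$, where $\eps_0$ is an absolute
constant, and we compute the jump rates within a factor $3/2$. For finite spaces
this gives a class of inverse $M$-matrices that contains the positive strictly
ultrametric ones. Up to constants, the condition is also necessary for the
complete maximum principle to persist under bi-Lipschitz changes of the metric.
On every Ahlfors regular space, $d^{-s}$ is the Green function of a Feller process
when $s$ is close to the dimension. Finally, every compact metric space of
positive capacity has a subset of comparable capacity on which $d^{-s}$ is the
Green function of a symmetric jump process.
\end{abstract}

\section{Introduction and Basic Notation}

\subsection{Introduction}

Here we start from a metric space $(X,d)$ and an exponent $s>0$, and we look for
a Markov process whose Green function is
$$
U(x,y)=d(x,y)^{-s}.
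$$
Two families of examples are classical. The first one is the Euclidean space
$\RR^n$ with $n-2\le s<n$, where the theory of Frostman and M.~Riesz applies (see
\cite{frostman}, \cite{landkof}). The second one comes from the theorem of
Mart\'{\i}nez, Michon and San Mart\'{\i}n \cite{mms}: the inverse of a strictly
ultrametric matrix is a diagonally dominant Stieltjes matrix (see also
\cite{nv}). Dellacherie, Mart\'{\i}nez and San Mart\'{\i}n \cite{dms} carried
this to infinite trees and their boundaries, where they obtained the process and
its Dirichlet form explicitly. In their introduction they draw attention to the
coincidence between the two families. The Euclidean case rests on the Kelvin
transform or on Fourier analysis, and the ultrametric one on a filtration. A
general metric space has none of these tools. The purpose of this paper is to
show that the phenomenon is nevertheless present in all metric spaces, and that
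it is governed by capacity.

\medskip

Let $\Cp$ be the capacity of the kernel $U$. One always has
$\Cp(B)\le(\diam B)^s$. We say that a set is $\eps$-sparse if its compact subsets
satisfy
$$
\Cp(B)\le(\eps\,\diam B)^s .
$$
Our basic result is that $U$ is a Markov potential on every $\eps_0$-sparse set,
where $\eps_0$ depends neither on the space nor on $s$. No doubling property,
homogeneity or positive definiteness is assumed.

\medskip

In the finite case this is a contribution to the inverse $M$-matrix problem (see
\cite{book} for the state of the subject, and \cite{willoughby}, \cite{mnst} for
other sufficient conditions). Theorem \ref{matrix} shows that a sparse metric
matrix is the potential of a Markov chain, and it gives every transition rate
within a factor $3/2$. The formula is a continuous analogue of the one found for
trees in \cite{dms}. Since $\eps_0$ does not depend on $s$, the theorem of
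\cite{mms} is recovered by letting $s$ tend to $0$, see Corollary \ref{ultra}.

\medskip

For general spaces we prove the complete maximum principle in Theorem \ref{cmp}.
Theorem \ref{converse} supplies a converse: the principle holds for all the
metrics between $d$ and $Ld$ if and only if the space is sparse with a constant of
order $1/L$. In Theorem \ref{form} we construct the process and describe its
Dirichlet form.

\medskip

Two results show how widely the condition applies. By Theorem \ref{ahlfors}, on
any Ahlfors regular space of dimension $N$, the kernel $d^{-s}$ is the Green
function of a Feller process for all $s$ in an interval ending at $N$. The length
of this interval has the optimal dependence on the regularity constant. This
covers all norms on $\RR^n$, Carnot groups, compact Riemannian manifolds and
self-similar sets satisfying the open set condition. By Theorem \ref{subset} and
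Corollary \ref{all}, for every $s>0$, \emph{every} compact metric space $X$ of
positive capacity carries a symmetric jump process with Green function $d^{-s}$.
Its state space can be taken with capacity at least $c^s\Cp(X)$, for an absolute
constant $c>0$.

\medskip

Most of the literature on jump processes in metric spaces goes in the opposite
direction. One prescribes the jump kernel and obtains estimates up to constants,
as in \cite{ck}. Such estimates do not decide our question, because the maximum
principle is not stable under multiplication of the kernel by a function bounded
above and below. Exact formulae are available on ultrametric spaces, see
\cite{kigami} and \cite{bgpw}, and new Green functions can be obtained as powers
of known ones, see \cite{powers}. Concerning Riesz potentials of small order,
Gatto, Segovia and V\'agi \cite{gsv} proved on spaces of homogeneous type that,
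for suitable quasidistances, their composition with a fractional derivative is
invertible. Boyer and Picaud \cite{bp} proved positive definiteness on boundaries
of hyperbolic groups under a hypothesis of conditionally negative type. Neither
property determines the sign of the kernel of the inverse. Theorem \ref{subset}
is in the spirit of the nonlinear Dvoretzky theorem of Mendel and Naor \cite{mn},
which finds large subsets that are ultrametric up to a bounded distortion. They
also show that a distortion smaller than $2$ can force Hausdorff dimension zero.
For the potential property no distortion is needed.

\medskip

The main tool is a decomposition of $U$ into scales. We add the scales one after
another and follow the inverse, which solves a Riccati equation. Flows of this
kind are familiar in renormalization theory \cite{polchinski}. In \cite{dms} the
inversion is exact because the contribution $G_n$ of the small scales to the
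potential of the exit measure is predictable. That idea guides our proof. The
corresponding function $G_t$ is now only Lipschitz at scale $t$, and sparseness
makes the resulting errors small. The subsets of section \ref{sec6} are obtained
by a Baire category argument of the type used for differential inclusions (see
\cite{ds}). We have not optimized the numerical constants.

\subsection{Kernels and Capacities}

Let $(X,d)$ be a metric space and fix $s>0$. We write
$B(x,r)=\{y:d(x,y)\le r\}$, and $\|\cdot\|$ is the supremum norm. Unless otherwise
stated, measures are finite, nonnegative and compactly supported. For a symmetric
kernel $K$ we put
$$
K\nu(x)=\int K(x,y)\,\nu(dy),\qquad K[\nu]=\int K\nu\,d\nu .
$$
If $K>0$ is lower semicontinuous and $B$ is compact, $1/\Cp_K(B)$ is the infimum
of the energy $K[\pi]$ over the probability measures $\pi$ on $B$. We use two
classical facts (see \cite{fuglede}). The capacity $\Cp_K$ is subadditive. If
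$\Cp_K(B)>0$ the infimum is attained, and a minimizer $\pi$ satisfies
\begin{equation}
\label{frost}
K\pi\le 1/\Cp_K(B)\quad\hbox{on }\supp\pi .
\end{equation}
Neither fact requires positive definiteness. We write $\Cp=\Cp_U$, where
$U=d^{-s}$.

\begin{definition}
\label{sparse}
A set $Y\subseteq X$ is $\eps$-sparse if $\Cp(B)\le(\eps\diam B)^s$ for every
compact $B\subseteq Y$ with at least two points.
\end{definition}

The constants we work with are
\begin{equation}
\label{const}
\theta_s=10^{-3}\,2^{-s}(s+1)^{-3/2},\qquad
\eps_s=\tfrac12\,(1+s/\theta_s)^{-1/s}.
\end{equation}
From $1+s/\theta_s\le(1+10^3s)\,2^s(s+1)^{3/2}$ we get
$\eps_s\ge\eps_0:=e^{-1003}$ for all $s>0$. For the kernel $1/d$ we have
$\eps_1>10^{-5}$.

\medskip

For $t>0$ we introduce the kernels
$$
g_t=(t+d)^{-s},\qquad k_t=s\,(t+d)^{-s-1},\qquad
U_t=U-g_t=\int_0^tk_\tau\,d\tau .
$$
Since $k_\tau$ decreases with $\tau$, we have $t\,k_t\le U_t$. The next lemma uses
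only the symmetry of $d$ and the triangle inequality. Its second part is an
inequality of the usual 3G type.

\begin{lemma}
\label{elem}
Let $t,\tau>0$ and $x,y,z\in X$.

\noindent (i) $|k_t(x,y)-k_t(z,y)|\le
\min\{1,(s+1)\,d(x,z)/t\}\,\big(k_t(x,y)+k_t(z,y)\big)$.

\noindent (ii) $k_\tau(x,z)\,k_t(z,y)\le
2^sk_t(x,y)\,\big(k_\tau(x,z)+k_t(z,y)\big)$.

\noindent (iii) If $U\nu\le1$ on $X$ and $G_t=1-g_t\nu$, then
$$
G_t(z)\le G_{t+d(x,z)}(x)\le\big(1+d(x,z)/t\big)\,G_t(x).
$$
\end{lemma}

\begin{proof}
The function $\log k_t(\cdot,y)$ is Lipschitz with constant $(s+1)/t$, which gives
(i). By convexity,
$(t+d(x,y))^{s+1}\le2^s\big((\tau+d(x,z))^{s+1}+(t+d(z,y))^{s+1}\big)$, which is
(ii). In (iii), the first inequality follows from
$g_t(z,\cdot)\ge g_{t+d(x,z)}(x,\cdot)$. The second one holds because
$t\mapsto G_t(x)$ is nonnegative and concave.
\end{proof}

We call $\nu$ a \emph{Kato measure} if $\|U_t\nu\|\to0$ as $t\to0$. Then $\nu$ has
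no atoms, and $U\nu$ is continuous, being the uniform limit of $g_t\nu$.

\begin{lemma}
\label{kato}
(i) For every measure $\nu$,
$$
\|U\nu\|\le2^s\sup_{\supp\nu}U\nu,\qquad
\|U_t\nu\|\le2^{s+1}\sup_{\supp\nu}U_t\nu .
$$
(ii) If $U[\nu]<\infty$, there are increasing compact sets $F_n$ such that
$\nu(X\setminus F_n)\to0$ and each $\nu|_{F_n}$ is a Kato measure.
\end{lemma}

\begin{proof}
Both arguments are classical. If $x'$ is a point of $\supp\nu$ closest to $x$,
then $d(x',y)\le2d(x,y)$ for $y\in\supp\nu$, and (i) follows. If $U[\nu]<\infty$
then $U_t\nu\downarrow0$ $\nu$-a.e. as $t\downarrow0$. By Egorov's theorem the
convergence is uniform on compact sets of almost full measure, and (i) gives (ii).
\end{proof}

\section{The Inverse of a Metric Kernel}
\label{sec2}

In order to treat matrices and kernels at once, in this section we do not ask $d$
to vanish on the diagonal. Let $X$ be a compact metrizable space and let
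$d:X\times X\to[0,\infty)$ be continuous, symmetric and satisfy the triangle
inequality. Let $m$ be a measure on $X$ and let $D$ be a strictly positive
continuous function. Kernels act on functions by $Kf=K(fm)$, and $D$ acts by
multiplication. We assume
$$
\|U_t\one\|\to0\ \hbox{ as }t\to0, \eqno(H1)
$$
and that for every ball $B=B(x,r)$, $r>0$, and every continuous $f\ge0$,
$$
\int_BDf^2\,dm+U[f\one_Bm]\ge(2\eps_sr)^{-s}\Big(\int_Bf\,dm\Big)^2. \eqno(H2)
$$
By $(H1)$, the operators
$$
V_t=D+U_t,\qquad V_0=D,\qquad V=V_\infty=D+U
$$
act on $C(X)$. The map $t\mapsto V_t$ is norm continuous on $[0,\infty]$, and its
derivative on $(0,\infty)$ is $k_t$. We put $\kappa=(s+1)\theta_s\le10^{-3}$.

\medskip

We first show that a single scale carries only a small part of any potential.

\begin{lemma}
\label{scale}
Let $\tau>0$ and let $f\ge0$ be continuous with $V_\tau f\le1$. Then, for $x\in X$
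and $t\ge\tau$,
$$
k_tf(x)\le2\kappa\,\tau^{-1/4}t^{-3/4},\qquad
\int k_\tau(x,z)\,d(x,z)^{1/2}f(z)\,m(dz)\le6\kappa\,\tau^{-1/2}.
$$
\end{lemma}

\begin{proof}
Put $\nu=fm$ and $B=B(x,r)$. From $(H2)$, $g_r\le r^{-s}$ and (\ref{const}),
$$
\nu(B)\,\|V_rf\|\ge\int_BV_rf\,d\nu\ge\big((2\eps_s)^{-s}-1\big)r^{-s}\nu(B)^2
=\frac{s}{\theta_s}\,r^{-s}\nu(B)^2 .
$$
Hence
\begin{equation}
\label{ball}
s\,\nu(B(x,r))\le\theta_s\,r^s\,\|V_rf\| .
\end{equation}
Let $S=\sup_{r\ge\tau}(\tau/r)^{1/4}\|V_rf\|$, which is finite. As $\|V_rf\|$
increases with $r$, we have $\|V_rf\|\le S((t+r)/\tau)^{1/4}$ for all $r>0$ and
$t\ge\tau$. For $\gamma\in\{0,1/2\}$,
$$
k_t\,d^\gamma\le s(t+d)^{\gamma-s-1}\le s(s+1)\int_d^\infty(t+r)^{\gamma-s-2}\,dr .
$$
We integrate with respect to $\nu$ and use (\ref{ball}) to get
\begin{equation}
\label{moment}
\int k_t(x,z)\,d(x,z)^\gamma\,\nu(dz)\le
\kappa S\tau^{-1/4}\int_0^\infty(t+r)^{\gamma-7/4}dr
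=\frac{\kappa S\,\tau^{-1/4}\,t^{\gamma-3/4}}{3/4-\gamma}.
\end{equation}
With $\gamma=0$ this gives
$V_rf=V_\tau f+\int_\tau^rk_tf\,dt\le1+\frac{16}{3}\kappa S(r/\tau)^{1/4}$ for
$r\ge\tau$. Then $S\le1+\frac{16}{3}\kappa S$, so $S\le3/2$, and the result follows
from (\ref{moment}).
\end{proof}

\begin{proposition}
\label{main}
Assume $(H1)$ and $(H2)$.

\noindent (i) The operator $V$ is invertible on $C(X)$ and $q=V^{-1}\one$ is
strictly positive. We have $V^{-1}=D^{-1}-J$, where $J$ is a symmetric kernel such
that
\begin{equation}
\label{JH}
\tfrac23\,H(x,y)\le\frac{J(x,y)}{q(x)q(y)}\le\tfrac32\,H(x,y),\qquad
H(x,y)=\int_0^\infty\frac{k_t(x,y)}{G_t(x)\,G_t(y)}\,dt ,
\end{equation}
and $G_t=1-g_tq>0$.

\noindent (ii) For all $x,y\in X$, $\int U(x,z)J(z,y)\,m(dz)\le U(x,y)/D(y)$.

\noindent (iii) If $R>0$ is an upper bound for $d$, then
$G_t\ge\frac12(1-2^{-s})\min\{1,t/R\}^{1/4}$,
$$
\int q\,dm\le\frac{\theta_sR^s}{s}\quad\hbox{and}\quad
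\iint J\,d^{1/2}\,dm\,dm\le\frac{2\theta_sR^{s+1/2}}{s}.
$$
\end{proposition}

\begin{proof}
When $V_t$ is invertible we put $L_t=V_t^{-1}$, and we denote by $L_t(x,dz)$ the
signed measures representing it. We also put $q_t=L_t\one$ and
$$
M_t(x,y)=\iint k_t(z,w)\,L_t(x,dz)\,L_t(y,dw).
$$
This function is symmetric, and it is continuous in $(t,x,y)$. Since $L_t$ is
symmetric with respect to $m$, $M_t$ is a kernel for $L_tk_tL_t$. Therefore
\begin{equation}
\label{riccati}
\frac{d}{dt}L_t=-M_t .
\end{equation}
We say that $t>0$ is \emph{good} if $V_t$ is invertible, $q_t>0$ and
\begin{equation}
\label{good}
\delta(t):=\max_{x,y}\left|\frac{M_t(x,y)}{q_t(x)\,q_t(y)\,k_t(x,y)}-1\right|<1 .
\end{equation}
The set of good times is open. We will prove that all times are good.

\medskip

\noindent{\bf Step 1. Small times.} Integrating Lemma \ref{elem} (ii) over
$\tau\in(0,t)$ and $z\in X$, and using $tk_t\le U_t$, we find
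$$
\int U_t(x,z)\,k_t(z,y)\,m(dz)\le2^{s+1}\|U_t\one\|\,k_t(x,y).
$$
For small $t$ we have $L_t=\sum_{n\ge0}(-D^{-1}U_t)^nD^{-1}$. Hence the integral of
$k_t(\cdot,y)$ against $|L_t(x,\cdot)-D(x)^{-1}\delta_x|$ is $o(1)\,k_t(x,y)$ as
$t\to0$, uniformly in $x,y$. Using this in both variables we get
$M_t(x,y)=(1+o(1))\,k_t(x,y)/(D(x)D(y))$. Also $q_t\to1/D$ uniformly, so small
times are good.

\medskip

Let $T\in(0,\infty]$ be maximal such that all $t<T$ are good. For $t<T$ we have
$M_t\ge0$, and (\ref{riccati}) gives $L_t=D^{-1}-J_t$ with
$J_t=\int_0^tM_\tau\,d\tau$. Equivalently,
\begin{equation}
\label{gen}
L_tf(x)=q_t(x)f(x)+\int J_t(x,z)\big(f(x)-f(z)\big)\,m(dz).
\end{equation}
From $J_t\one=1/D-q_t$ we get $q_t\le1/D$ and $\|L_t\|\le2\|1/D\|$.

\medskip

\noindent{\bf Step 2. Bounds on $q_t$ and $J_t$.} Let $t<T$. Lemma \ref{scale}
applies to $f=q_\tau$ for each $\tau\le t$, because $V_\tau q_\tau=\one$. From
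(\ref{riccati}) and (\ref{good}),
\begin{equation}
\label{dq}
0\le-\frac{d}{dt}q_t=M_t\one\le2\,q_t\cdot(k_tq_t)\le\frac{4\kappa}{t}\,q_t .
\end{equation}
Thus
\begin{equation}
\label{slow}
q_t\le q_\tau\le(t/\tau)^{1/4}q_t\quad\hbox{for }0<\tau\le t,
\end{equation}
and (\ref{good}) yields
\begin{equation}
\label{Jt}
\frac{J_t(x,z)}{q_t(x)}\le2\int_0^t(t/\tau)^{1/4}\,k_\tau(x,z)\,q_\tau(z)\,d\tau .
\end{equation}
By Lemma \ref{scale},
\begin{equation}
\label{half}
\int\frac{J_t(x,z)}{q_t(x)}\Big(\frac{d(x,z)}{t}\Big)^{1/2}m(dz)
\le12\kappa\,t^{-1/4}\int_0^t\tau^{-3/4}d\tau=48\kappa .
\end{equation}
Put
$$
\omega(x,z)=\min\Big\{1,\frac{(s+1)\,d(x,z)}{t}\Big\}^{1/2},\qquad
\Gamma(x,dz)=\frac{J_t(x,z)}{q_t(x)}\,\omega(x,z)\,m(dz).
$$
Relation (\ref{Jt}), Lemma \ref{elem} (ii) and Lemma \ref{scale} give
\begin{align*}
\int\frac{k_t(z,y)}{k_t(x,y)}\,\Gamma(x,dz)
&\le2^{s+1}\int_0^t\Big(\frac t\tau\Big)^{1/4}
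\Big(\int k_\tau(x,z)\,\omega(x,z)\,q_\tau(z)\,m(dz)+k_tq_\tau(y)\Big)d\tau\\
&\le2^s\kappa\,\big(48\sqrt{s+1}+8\big).
\end{align*}
So, with $\eta=56\cdot2^s\sqrt{s+1}\,\kappa=0.056$, we have
\begin{equation}
\label{Gamma}
\Gamma(x,X)\le\eta,\qquad\int k_t(z,y)\,\Gamma(x,dz)\le\eta\,k_t(x,y).
\end{equation}

\noindent{\bf Step 3. All times are good.} Let $t<T$ and apply (\ref{gen}) to $k_t$
in each variable. Then $M_t(x,y)/(q_t(x)q_t(y))-k_t(x,y)$ is a sum of three terms.
The first one is
$$
\int\frac{J_t(x,z)}{q_t(x)}\big(k_t(x,y)-k_t(z,y)\big)\,m(dz).
$$
By Lemma \ref{elem} (i), $\omega^2\le\omega$ and (\ref{Gamma}), its absolute value
is at most $2\eta\,k_t(x,y)$. The second term is the same with $x$ and $y$
exchanged. The third one is
$$
\iint\frac{J_t(x,z)}{q_t(x)}\frac{J_t(y,w)}{q_t(y)}
\big[k_t(x,y)-k_t(z,y)-k_t(x,w)+k_t(z,w)\big]\,m(dz)\,m(dw).
$$
Let $\Sigma$ be the sum of the four values of $k_t$ in the bracket. By Lemma
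\ref{elem} (i), the absolute value of the bracket is bounded by
$\omega(x,z)^2\,\Sigma$ and also by $\omega(y,w)^2\,\Sigma$. Hence it is bounded by
$\omega(x,z)\,\omega(y,w)\,\Sigma$. By (\ref{Gamma}), the third term is at most
$4\eta^2k_t(x,y)$ in absolute value. We conclude
\begin{equation}
\label{quarter}
\delta(t)\le4\eta+4\eta^2<1/4\quad\hbox{for }t<T.
\end{equation}
The norms $\|L_t\|$, $t<T$, are bounded, so $V_T$ is invertible and $L_t\to L_T$. If
$T$ were finite, (\ref{slow}) would give $q_T>0$ and (\ref{quarter}) would give
$\delta(T)\le1/4$. Then $T$ would be good, which is impossible because the good
times form an open set. Thus $T=\infty$ and $V^{-1}=D^{-1}-J$, with
$J=\int_0^\infty M_t\,dt$. By (\ref{dq}),
$-\frac{d}{dt}\log q_t\le2s\,t^{-s-1}m(X)\|1/D\|$, which is integrable at infinity.
Hence $q=\lim_{t\to\infty} q_t>0$.

\medskip

\noindent{\bf Step 4. Computation of $q_t$.} We have $G_t=V_tq\ge Dq>0$. Put
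$\rho_t=q_tG_t/q$ and $\rho^*=\sup_{t,x}\rho_t(x)<\infty$. From $L_tG_t=q$ and
(\ref{gen}),
\begin{equation}
\label{qG}
q(x)=q_t(x)G_t(x)+\int J_t(x,z)\big(G_t(x)-G_t(z)\big)\,m(dz).
\end{equation}
Write $u=d(x,z)/t$. Lemma \ref{elem} (iii) gives
$G_t(x)-G_t(z)\le\frac{u}{1+u}G_t(x)\le\sqrt u\,G_t(x)$. In the other direction, the
same lemma and (\ref{slow}) give
$$
G_t(z)-G_t(x)\le\frac{u}{1+u}\,G_t(z)\le\frac{u}{1+u}\,G_{(1+u)t}(x)
\le\frac{u\,(1+u)^{1/4}}{1+u}\,\frac{\rho^*q(x)}{q_t(x)}
\le\sqrt u\,\frac{\rho^*q(x)}{q_t(x)} .
$$
We insert these bounds in (\ref{qG}) and use (\ref{half}). The first one gives
$1\le(1+48\kappa)\rho_t$, and the second one gives $\rho_t\le1+48\kappa\rho^*$.
Therefore
\begin{equation}
\label{rho}
1/1.048\le\rho_t\le1/0.952 .
\end{equation}
Now (\ref{JH}) follows by integrating (\ref{quarter}) in $t$, with
$q_t=\rho_t\,q/G_t$. This proves (i).

\medskip

\noindent{\bf Step 5. Proof of (ii) and (iii).} From the definition of $M_t$ we have
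$V_tM_t(\cdot,y)=\int k_t(\cdot,w)L_t(y,dw)$. This reads
$$
D(x)M_t(x,y)+\int\big(U_t(x,z)M_t(z,y)+k_t(x,z)J_t(z,y)\big)\,m(dz)
=\frac{k_t(x,y)}{D(y)} .
$$
All terms are nonnegative, and the integral over $t\in(0,\infty)$ of the expression
in parentheses is $U(x,z)J(z,y)$. This gives (ii).

By (\ref{ball}), $\int q\,dm\le\int q_R\,dm\le\theta_sR^s/s$. We have
$(J-J_R)\one=q_R-q$, so (\ref{half}) with $t=R$ yields
$\iint J\,d^{1/2}\,dm\,dm\le(48\kappa+1)R^{1/2}\int q_R\,dm$. Finally
$g_R\le2^{-s}U$, hence $G_t\ge G_R\ge1-2^{-s}$ for $t\ge R$. For $t<R$, relations
(\ref{slow}) and (\ref{rho}) give $G_t\ge\frac12(t/R)^{1/4}G_R$.
\end{proof}

\section{Metric Matrices}

Let $I$ be a finite set with at least two points.

\begin{definition}
A metric matrix of order $s$ is a matrix $U=(U_{ij}:i,j\in I)$ with positive finite
entries such that $U_{ij}=d(i,j)^{-s}$ for $i\ne j$, where $d$ is a metric on $I$.
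It is $\eps$-sparse if
$$
\sum_{i,j\in B}\pi_i\,U_{ij}\,\pi_j\ge(\eps\diam B)^{-s}
$$
for every $B\subseteq I$ with at least two points and every probability vector
$\pi$ on $B$.
\end{definition}

This is Definition \ref{sparse} for the kernel given by the matrix. We denote by
$r_i$ the distance from $i$ to $I\setminus\{i\}$, and we put $d_{ij}=d(i,j)$ for
$i\ne j$ and $d_{ii}=r_i$.

\begin{theorem}
\label{matrix}
Let $s>0$ and let $U$ be an $\eps_s$-sparse metric matrix of order $s$ (for
instance an $\eps_0$-sparse one). Then $U$ is nonsingular, $\mu=U^{-1}\one$ is
strictly positive, and $Q=-U^{-1}$ satisfies
$$
\tfrac23\,\mu_i\mu_jH_{ij}\le Q_{ij}\le\tfrac32\,\mu_i\mu_jH_{ij}\quad
\hbox{for }i\ne j,
$$
where
$$
H_{ij}=\int_0^\infty\frac{s\,(t+d_{ij})^{-s-1}}{G_t(i)\,G_t(j)}\,dt,\qquad
G_t(i)=1-\sum_{k\in I}\frac{\mu_k}{(t+d_{ik})^s}>0 .
$$
In particular $U^{-1}$ is a strictly diagonally dominant Stieltjes matrix, and
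$U=\int_0^\infty e^{tQ}dt$ is the potential of a symmetric Markov chain.
\end{theorem}

\begin{proof}
The function $(d_{ij})$ is symmetric and satisfies the triangle inequality.
Sparseness, applied to the pair formed by $i$ and a nearest neighbor and to
$\pi=\delta_i$, shows that $D(i):=U_{ii}-r_i^{-s}>0$. We use section \ref{sec2}
with $(d_{ij})$, this $D$ and the counting measure, so that $V$ is our matrix.
Hypothesis $(H1)$ is clear. A nonempty ball $\{j:d_{ij}\le r\}$ has $r\ge r_i$.
Thus it has at least two points and diameter at most $2r$, and $(H2)$ follows from
sparseness. The result is now Proposition \ref{main} (i).
\end{proof}

The following result of \cite{mms} is a particular case.

\begin{corollary}
\label{ultra}
Let $U$ be symmetric with positive entries. Assume
$U_{ij}\ge\min\{U_{ik},U_{kj}\}$ for all $i,j,k$, and $U_{ii}>U_{ij}$ for $i\ne j$.
Then $U$ is an $\eps_0$-sparse metric matrix of order $s$ for every small $s$.
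Hence $U^{-1}$ is a strictly diagonally dominant Stieltjes matrix.
\end{corollary}

\begin{proof}
For every $s$, the formula $d(i,j)=U_{ij}^{-1/s}$, $i\ne j$, defines an
ultrametric. If $B$ has at least two points, $(\diam B)^{-s}$ is the smallest entry
$u_B$ of $U$ on $B\times B$, which does not depend on $s$. For a probability vector
on $B$ we have $\sum\pi_iU_{ij}\pi_j\ge u_B+\sum\pi_i^2(U_{ii}-u_B)\ge c\,u_B$,
where $c>1$ depends only on $U$. It suffices to take $s$ such that
$\eps_0^{-s}\le c$.
\end{proof}

\noindent{\bf Example}. For no $s$ can $\eps_s$ be replaced by a number
$\eps>1/2$. Take $d(1,2)=d(2,3)=1$, $d(1,3)=2$ and $U_{22}=\rho^{-s}$, with
$1/2<\rho<\eps$. If $U_{11}=U_{33}$ is large, then $U$ is $\eps$-sparse and
$\det U>0$. But $(U^{-1})_{13}=(1-(2\rho)^{-s})/\det U>0$. So, for every $s$, the
best constant in Theorem \ref{matrix} lies between $\eps_0$ and $1/2$.

\section{The Complete Maximum Principle}

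\subsection{Sparse Sets}

From now on $d$ is a metric and $U=\infty$ on the diagonal.

\begin{definition}
The kernel $U$ satisfies the complete maximum principle on $Y\subseteq X$ if, for
every measure $\nu$ of finite energy with support in $Y$, every measure $\sigma$ on
$X$ and every $a\ge0$,
$$
U\nu\le U\sigma+a\ \ \nu\hbox{-a.e.}\quad\Longrightarrow\quad
U\nu\le U\sigma+a\ \hbox{ everywhere on }X .
$$
\end{definition}

Notice that the conclusion also concerns the points outside $Y$. The case
$\sigma=0$ is Frostman's maximum principle, and the case $a=0$ is the domination
principle.

\begin{lemma}
\label{res}
Let $X$ be compact and let $m$ be a Kato measure with $\eps_s$-sparse support. Then
$(H1)$ and $(H2)$ hold with $D=1/\lambda$, for every $\lambda>0$. The nonnegative
kernel $P=J/\lambda$ given by Proposition \ref{main} satisfies $P\one\le1$,
$$
V^{-1}=\lambda(\II-P),\qquad V^{-1}U=P,\qquad
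\int P(x,z)\,U(z,y)\,m(dz)\le U(x,y)\ \hbox{ for all }x,y\in X .
$$
\end{lemma}

\begin{proof}
Hypothesis $(H1)$ is the Kato property. If $B(x,r)\cap\supp m$ has positive
measure, it has at least two points and capacity at most $(2\eps_sr)^s$. This gives
$(H2)$. We have $P\one=1-q/\lambda$ and $V^{-1}U=\II-V^{-1}/\lambda=P$. The last
inequality is Proposition \ref{main} (ii).
\end{proof}

\begin{theorem}
\label{cmp}
In any metric space and for any $s>0$, the kernel $d^{-s}$ satisfies the complete
maximum principle on every $\eps_s$-sparse set.
\end{theorem}

\begin{proof}
Assume $U\nu\le U\sigma+a$ $\nu$-a.e. and fix $x\in X$. We can replace $X$ by the
compact set $\supp\nu\cup\supp\sigma\cup\{x\}$. Let $m=\nu|_F$ be a Kato measure.
By Lemma \ref{res}, $P=\lambda(U-PU)$ as operators. Since $Um\le U\sigma+a$
$m$-a.e., the same lemma gives
$$
Um(x)=P(Um)(x)+\lambda^{-1}P\one(x)\le P(U\sigma+a)(x)+\lambda^{-1}
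\le U\sigma(x)+a+\lambda^{-1}.
$$
We let $\lambda\to\infty$, and then we let $F$ increase as in Lemma \ref{kato}
(ii).
\end{proof}

\subsection{Necessity of Sparseness}

A particular kernel, such as the Newtonian one, can satisfy the principle without
being sparse. The next result shows that this can only be due to features of the
metric that a bi-Lipschitz change destroys.

\begin{theorem}
\label{converse}
Let $(X,d)$ be a metric space and $L\ge2$. Consider the property
\begin{quote}
$(P_L)$ for every metric $d'$ with $d\le d'\le Ld$, the kernel $d'^{\,-s}$
satisfies the complete maximum principle on $X$.
\end{quote}
(i) If $X$ is $(\eps_s/L)$-sparse, then $(P_L)$ holds.

\noindent (ii) If $(P_L)$ holds, then $X$ is $(C_s/L)$-sparse, where
$C_s=\big(2^{s+1}+(2^s-1)^{-1}\big)^{1/s}$. For $s\ge1$ we have $C_s\le5$.
\end{theorem}

\begin{proof}
(i) Passing from $d$ to $d'$ multiplies capacities by at most $L^s$ and does not
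decrease diameters. So Theorem \ref{cmp} applies to $d'$.

\medskip

(ii) Let $B$ be compact with diameter $R=d(x_1,x_2)>0$, where $x_1,x_2\in B$. Put
$r=R/L$ and $A=\{z\in B:d(z,x_1)\ge r,\ d(z,x_2)\ge r\}$. By subadditivity,
$\Cp(B)\le\Cp(A)+2(2r)^s$. Hence it suffices to prove
\begin{equation}
\label{capA}
\Cp(A)\le r^s/(2^s-1),
\end{equation}
and we can assume $\Cp(A)>0$.

Let $f_i=(R-L\,d(x_i,\cdot))^+$ and $f=f_1-f_2$. Since $L\ge2$, we have
$f_1f_2=0$. If $f_1(x)>0$ and $f_2(y)>0$, then
$f(x)-f(y)\le L\,(R-d(x_1,x)-d(x_2,y))\le L\,d(x,y)$. So $f$ is $L$-Lipschitz, and
$$
d'(x,y)=\max\big\{d(x,y),\ \min\{L\,d(x,y),R\},\ |f(x)-f(y)|\big\}
$$
is a metric between $d$ and $Ld$. It satisfies $d'(x_1,x_2)=2R$, $d'(x_i,z)=R$ for
$z\in A$, and $d'=\min\{Ld,R\}$ on $A\times A$.

Put $U'=d'^{\,-s}$. Let $\pi$ minimize the $U'$-energy on $A$ and let $W=U'[\pi]$.
On $A\times A$ we have $U'\le R^{-s}+L^{-s}U$, so
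$W\le R^{-s}+L^{-s}/\Cp(A)$. By (\ref{frost}), the measure $\nu=R^{-s}W^{-1}\pi$
satisfies $U'\nu\le R^{-s}=U'\delta_{x_1}$ on its support. By $(P_L)$ the
inequality $U'\nu\le U'\delta_{x_1}$ also holds at $x_2$, that is
$R^{-2s}/W\le(2R)^{-s}$. Hence $W\ge2^sR^{-s}$, and (\ref{capA}) follows.
\end{proof}

\section{The Process}

\subsection{The Dirichlet Form on a Sparse Space}

We use the following theorem of Fukushima (\cite{fot}, Theorem 7.2.1). On a locally
compact separable metric space with a Radon measure $m$ of full support, every
regular Dirichlet form in $L^2(m)$ is the form of an $m$-symmetric Hunt process.

\begin{theorem}
\label{form}
Let $X$ be compact and $\eps_s$-sparse, and let $m\ne0$ be a Kato measure with full
support. Then $U$ is a positive injective operator on $L^2(m)$, and the closed form
${\bf E}$ of $U^{-1}$ is a regular Dirichlet form. Hence there is an $m$-symmetric
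Hunt process $(\Xi_t:t<\zeta)$ on $X$ such that, for every bounded Borel function
$f\ge0$,
\begin{equation}
\label{green}
\EE_x\Big(\int_0^\zeta f(\Xi_t)\,dt\Big)=\int\frac{f(y)}{d(x,y)^s}\,m(dy)
\end{equation}
for $m$-a.e. $x$. The Lipschitz functions form a core, on which
$$
{\bf E}(f,f)=\frac12\iint_{x\ne y}\big(f(x)-f(y)\big)^2\,
\widetilde H(x,y)\,\mu(dx)\,\mu(dy)+\int f^2\,d\mu .
$$
Here $\mu$ is a measure with $U\mu\le1$ on $X$ and $U\mu=1$ $m$-a.e. The kernel
$\widetilde H$ satisfies $\frac23H\le\widetilde H\le\frac32H$, where $H$ is given
by (\ref{JH}) with $G_t=1-g_t\mu$.
\end{theorem}

\begin{proof}
We use Lemma \ref{res} and mark the dependence on $\lambda$ by a superscript. The
kernels $U$ and $J^\lambda$ are symmetric with bounded row integrals, so they act
boundedly on $L^2(m)$. By density, $L^\lambda=\lambda(\II-P^\lambda)$ is the
inverse of $\lambda^{-1}+U$ on $L^2(m)$. As this holds for all $\lambda>0$, the
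spectrum of $U$ lies in $[0,\infty)$. With $\mu^\lambda=q^\lambda m$,
\begin{equation}
\label{El}
{\bf E}^\lambda(f,f):=\langle f,L^\lambda f\rangle
=\frac12\iint\big(f(x)-f(y)\big)^2J^\lambda(x,y)\,m(dx)\,m(dy)
+\int f^2\,d\mu^\lambda .
\end{equation}
By Proposition \ref{main} (iii), this is bounded in $\lambda$ when $f$ is
Lipschitz. By the spectral theorem such an $f$ is orthogonal to the null space of
$U$. Lipschitz functions are dense, so $U$ is injective. Then ${\bf E}^\lambda$
increases to ${\bf E}$, and the domain of ${\bf E}$ is the set where the limit is
finite. It contains the Lipschitz functions. Each ${\bf E}^\lambda$ decreases under
normal contractions, so ${\bf E}$ is a Dirichlet form.

\medskip

Let us show that the Lipschitz functions form a core, which also gives regularity.
Since $U(C(X))$ is a core, it suffices to approximate $h=Uf$ for a continuous
$f\ge0$. The function
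$$
h_n(x)=\int\min\{U(x,y),n\}\,f(y)\,m(dy)
$$
is Lipschitz, and $h_n\uparrow h$. By Lemma \ref{res}, $P^\lambda h_n\le h_n$, that
is $L^\lambda h_n\ge0$. Also $L^\lambda h=P^\lambda f\le\|f\|$. Therefore
$$
{\bf E}^\lambda(h-h_n,h-h_n)\le\langle h-h_n,L^\lambda h\rangle
\le\|f\|\int(h-h_n)\,dm .
$$
The right hand side does not depend on $\lambda$ and tends to $0$, as desired.
Fukushima's theorem now gives the process and (\ref{green}).

\medskip

By Proposition \ref{main} (iii) there is a sequence $\lambda\to\infty$ along which
$\mu^\lambda$ converges weakly to a measure $\mu$, and
$d^{1/2}J^\lambda\,m\otimes m$ converges weakly on $X\times X$. From
$U\mu^\lambda=1-q^\lambda/\lambda$ we get $U\mu\le1$ by lower semicontinuity. As
$Um$ is continuous,
$$
\int U\mu\,dm=\lim\int Um\,d\mu^\lambda
=\lim\big(m(X)-\mu^\lambda(X)/\lambda\big)=m(X).
$$
Thus $U\mu=1$ $m$-a.e. For each $t>0$, $G_t^\lambda\to G_t$ uniformly. By the lower
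bound for $G^\lambda_t$ in Proposition \ref{main} (iii) and dominated convergence,
the functions $H^\lambda$ are continuous off the diagonal and converge to $H$
locally uniformly there. By (\ref{JH}), the limit of $J^\lambda\,m\otimes m$ off
the diagonal has the form $\widetilde H\,\mu\otimes\mu$ with
$\frac23H\le\widetilde H\le\frac32H$. If $f$ is Lipschitz, then
$(f(x)-f(y))^2/d(x,y)^{1/2}$ extends continuously by $0$ to the diagonal. So we can
pass to the limit in (\ref{El}).
\end{proof}

\begin{remark}
The form has no strongly local part, so $\Xi$ is a pure jump process. On the
boundary of a tree, section 3.4 of \cite{dms} gives the jump kernel
$\sum_{k\le|\xi\wedge\eta|}\Delta_k(w)/(G_kG_{k+1})$ with respect to the exit
measure. In Theorem \ref{form}, $\mu$ takes the place of the exit measure,
$k_t\,dt$ that of the increments $\Delta_k(w)$, and $G_t$ that of the predictable
process $(G_k)$.
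\end{remark}

\subsection{Ahlfors Regular Spaces}

Let $X$ be a complete metric space with at least two points, and let $m$ be a Borel
measure, possibly infinite. We say that $(X,d,m)$ is $N$-regular with constant $C$
if, for all $x\in X$,
$$
m(B(x,r))\le Cr^N\ \hbox{ for }r>0,\qquad
m(B(x,r))\ge r^N\ \hbox{ for }0<r\le\diam X .
$$
The closed balls are then compact.

\medskip

We use Lion's form \cite{lion} of Hunt's theorem \cite{hunt}. Let $X$ be a locally
compact separable metric space and let $U:C_c(X)\to C_0(X)$ be a positive operator.
Assume that, for $f,h\ge0$ in $C_c(X)$ and $a\ge0$, the inequality $Uf\le Uh+a$
holds everywhere as soon as it holds on $\{f>0\}$. Then there is a sub-Markov
resolvent $(R_\lambda)$ on $C_0(X)$ such that $Uf=\lim_{\lambda\to0}R_\lambda f$
for $f\in C_c(X)$.

\begin{theorem}
\label{ahlfors}
Let $(X,d,m)$ be $N$-regular with constant $C$, and put
$c_N=\theta_N/(2\cdot10^N)$. If $s>0$ and $N-c_N/C\le s<N$, then $X$ is
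$\eps_s$-sparse. Moreover there is an $m$-symmetric Feller process on $X$ for which
(\ref{green}) holds at every $x\in X$.
\end{theorem}

\begin{proof}
Put $\alpha=N-s$. Let $B$ be compact with diameter $R>0$, and let $0<r\le R$. Take
a maximal subset of $B$ with mutual distances larger than $r/2$. The balls of radius
$r/4$ around its points are disjoint and lie in a ball of radius $5R/4$. So $B$
splits into at most $C(5R/r)^N$ Borel sets of diameter at most $r$. By the
Cauchy--Schwarz inequality, every probability measure $\pi$ on $B$ satisfies
$\pi\otimes\pi\{d\le r\}\ge C^{-1}(r/(5R))^N$. Then
\begin{equation}
\label{cover}
U[\pi]=\int_0^\infty s\,r^{-s-1}\,\pi\otimes\pi\{d\le r\}\,dr
\ge R^{-s}\Big(1+\frac{s}{5^NC\alpha}\Big).
\end{equation}
The last factor is at least
$1+2^{s+1}s/\theta_s\ge2^s(1+s/\theta_s)=\eps_s^{-s}$. So $X$ is $\eps_s$-sparse.

\medskip

We have $\int_{B(z,r)}U(z,y)\,m(dy)\le CNr^\alpha/\alpha$ for all $z$ and $r$. Hence
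$U$ maps $C_c(X)$ into $C_0(X)$. By Theorem \ref{cmp}, Lion's theorem applies.
Letting one parameter tend to $0$ in the resolvent equation, we get the identities
of kernels
\begin{equation}
\label{resolvent}
U=R_\lambda+\lambda R_\lambda U=R_\lambda+\lambda UR_\lambda .
\end{equation}

As in \cite{powers}, it remains to exclude branching points. Fix $x$ and let
$\sigma$ be a vague limit point of $\lambda R_\lambda(x,\cdot)$ as
$\lambda\to\infty$. It has mass at most $1$, and (\ref{resolvent}) gives
$\int Uf\,d\sigma=Uf(x)$ for $f\in C_c(X)$. Take continuous functions with
$\one_{B(x,r)}\le f_r\le\one_{B(x,2r)}$. As $r\to0$ we have
$Uf_r(x)\ge r^\alpha$ and $\|Uf_r\|=O(r^\alpha)$, while $Uf_r(z)=O(r^N)$ for each
$z\ne x$. Thus $Uf_r/Uf_r(x)$ converges boundedly to $\one_{\{x\}}$, which forces
$\sigma=\delta_x$. Therefore $\lambda R_\lambda f\to f$ weakly in $C_0(X)$, and the
common range of the $R_\lambda$ is dense. By the Hille--Yosida theorem,
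$(R_\lambda)$ is the resolvent of a Feller semigroup, whose potential is $U$.

Finally, let $f,h\ge0$ be in $C_c(X)$. By (\ref{resolvent}) and the symmetry of
$U$,
$$
\langle Uf,h\rangle=\langle R_\lambda f,h\rangle
+\lambda\langle R_\lambda f,R_\lambda h\rangle
+\lambda^2\langle R_\lambda f,UR_\lambda h\rangle .
$$
All terms are finite, and all but $\langle R_\lambda f,h\rangle$ are symmetric in
$f,h$. So $R_\lambda$ is symmetric.
\end{proof}

\begin{remark}
The order $1/C$ is optimal. Take $X=[0,1]^n$ with the supremum distance $d$. Testing
with the Lebesgue measure gives $\Cp(X)\ge(n-s)/(n2^n)$. Put
$s=n-n2^{2n+2}L^{-n}$. For large $L$ we get $\Cp(X)>(C_s/L)^s$. By Theorem
\ref{converse}, the complete maximum principle fails for some metric $d'$ between
$d$ and $Ld$. On the other hand, $(X,d')$ with $L^n$ times the Lebesgue measure is
$n$-regular with constant $C=(2L)^n$.
\end{remark}

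\noindent{\bf Examples}.

\medskip

\noindent{\it Example 1}. Every norm on $\RR^n$ is $n$-regular with constant $1$.
So $\|x-y\|^{\alpha-n}$ is the Green function of a Feller process for all
$0<\alpha\le c_n$, whatever the norm. The same holds for every homogeneous distance
on a Carnot group, with $n$ the homogeneous dimension.

\medskip

\noindent{\it Example 2}. Let $I$ be a finite metric space whose nonzero distances
are at least $1$. Assume that every subset of diameter $R\ge1$ splits into at most
$C(R/r)^N$ sets of diameter at most $r$, for $1/2\le r\le R$. Take
$s=N-\alpha>0$ with $0<\alpha\le c_N/C$, and $U_{ii}\ge1+2^Ns/\alpha$. For a
probability vector on a subset of diameter $R\ge1$, the argument of (\ref{cover})
gives
$$
\sum_{i,j}\pi_iU_{ij}\pi_j=\int_1^\infty s\,r^{-s-1}\pi\otimes\pi\{d\le r\}\,dr
+\sum_i(U_{ii}-1)\pi_i^2\ge R^{-s}\Big(1+\frac{s}{C\alpha}\Big).
$$
So Theorem \ref{matrix} applies. This covers all finite subsets of a group of
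polynomial growth with a word metric. The diagonal can be kept fixed while the row
sums of $U$ tend to infinity with the subset.

\section{Potential on an Arbitrary Compact Space}
\label{sec6}

In this section $X$ is any compact metric space with $\Cp(X)>0$. We look for a large
sparse subset. It will be carried by a measure whose potential equals $1$ almost
everywhere and receives only a small relative contribution from each scale.

\subsection{Concentration of a Measure}

The next lemma adds a prescribed amount of energy at very small scales, almost
without changing the other ones.

\begin{lemma}
\label{conc}
Let $\sigma\ne0$ be a Kato measure and $a>0$. For small $t>0$ there are measures
$\sigma_t$, supported in $\supp\sigma$, such that

\noindent (i) $k_\tau\sigma_t\le(1+t)^{s+1}k_\tau\sigma$ and
$g_\tau\sigma_t\le(1+t)^{s+1}g_\tau\sigma$, for all $\tau\ge t$;

\noindent (ii) $\|U_t\sigma_t\|\le2^{s+2}a$;

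\noindent (iii) as $t\to0$, $\sigma_t\to\sigma$ weakly and
$\liminf U_t[\sigma_t]\ge a\,\sigma(X)/2$.
\end{lemma}

\begin{proof}
Put $\xi=\|U_t\sigma\|$, which tends to $0$ with $t$, and assume $2\xi\le a$. We
write $c=\Cp_{U_t}$. Choose disjoint compact sets $F_1,\dots,F_n$ in $\supp\sigma$,
of diameter at most $t^2$, with masses $p_j=\sigma(F_j)>0$ such that
$\sum_jp_j\ge(1-t)\sigma(X)$.

We construct successively measures $\pi_j$ of mass $p_j$ on $F_j$. Put
$v_j=U_t(\pi_1+\dots+\pi_{j-1})$ and
$$
F_j'=\Big\{x\in F_j:\ v_j(x)\le\frac{2}{p_j}\int_{F_j}v_j\,d\sigma\Big\}.
$$
This set is compact and $\sigma(F'_j)\ge p_j/2$. Hence
$c(F_j')\ge p_j/(2\xi)\ge p_j/a$. Sets of small diameter have small capacity, so
$F_j'$ is a finite union of compact sets of capacity at most $p_j/a$. Adding them
one by one and using subadditivity, we find a compact $E_j\subseteq F'_j$ with
$$
p_j/a\le c(E_j)\le2p_j/a .
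$$
Let $\pi_j$ be $p_j$ times a minimizer of the $U_t$-energy on $E_j$. By
(\ref{frost}), $U_t\pi_j\le a$ on $\supp\pi_j$.

Put $\pi=\sum_j\pi_j$. The definition of $F'_j$ gives
$$
\sum_j\int U_t(\pi-\pi_j)\,d\pi_j=2\sum_j\int v_j\,d\pi_j
\le4\int U_t\pi\,d\sigma\le4\xi\,\sigma(X).
$$
Let $\pi'_j$ be the restriction of $\pi_j$ to the compact set
$\{U_t(\pi-\pi_j)\le a\}$, let $p'_j$ be its mass, and put
$\sigma_t=\sum_j\pi_j'$. Then $\sum_j(p_j-p_j')\le4\xi\,\sigma(X)/a\to0$, so
$\sigma_t\to\sigma$ weakly. Also
$$
U_t[\sigma_t]\ge\sum_j\frac{(p'_j)^2}{c(E_j)}\ge\frac a2\sum_j\frac{(p_j')^2}{p_j}
\ge\frac a2\,\frac{\sigma_t(X)^2}{\sigma(X)},
$$
which proves (iii). On $\supp\sigma_t$ we have $U_t\sigma_t\le2a$, so (ii) follows
from Lemma \ref{kato} (i). If $y,y'\in F_j$ and $\tau\ge t$, then
$\tau+d(x,y')\le(1+t)(\tau+d(x,y))$ for all $x$. Since $p'_j\le p_j$, this gives
(i).
\end{proof}

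\subsection{Sparse Subsets of Large Capacity}

Fix $\vartheta\in(0,1)$ and put $\Psi_t=g_t+\vartheta^{-1}t\,k_t$. Consider the set
of measures
$$
{\cal K}=\{\nu:\ \Psi_t\nu\le1\hbox{ on }X,\hbox{ for all }t>0\}.
$$
Every $\nu\in{\cal K}$ satisfies $U\nu\le1$, so
$U[\nu]\le\nu(X)\le(\diam X)^s$. Then ${\cal K}$ is compact and metrizable for the
weak topology. The energy $U[\nu]=\sup_tg_t[\nu]$ is bounded and lower
semicontinuous on ${\cal K}$. By Baire's theorem its points of continuity are dense
in ${\cal K}$.

\begin{proposition}
\label{baire}
If $\nu$ is a point of continuity of the energy on ${\cal K}$, then $U\nu=1$
$\nu$-a.e.
\end{proposition}

\begin{proof}
Otherwise there is $b>0$ such that the compact set $F=\{U\nu\le1-3b\}$ has
$\nu(F)>0$. Put $a=2^{-s-2}b\,\vartheta$. Take $\eta\in(0,1)$ and a compact set $K$
such that $\nu|_K$ is a Kato measure and $\nu(F\cap K)>0$. Put
$\nu'=(1-\eta)\nu|_K$. We apply Lemma \ref{conc} to $\sigma=\nu'|_F$ and define
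$$
\nu_t=\nu'-\sigma+\sigma_t .
$$

We claim that $\nu_t\in{\cal K}$ for small $t$. For $\tau\ge t$, Lemma \ref{conc}
(i) gives $\Psi_\tau\nu_t\le(1+t)^{s+1}(1-\eta)$. For $\tau<t$ we have
$g_\tau=g_t+U_t-U_\tau$ and $\tau k_\tau\le U_\tau$, hence
$\Psi_\tau\le g_t+\vartheta^{-1}U_t$. Therefore
$$
\Psi_\tau\nu_t\le(1+t)^{s+1}U\nu'+\vartheta^{-1}\|U_t\nu'\|
+\vartheta^{-1}U_t\sigma_t .
$$
The middle term tends to $0$. Since $U\nu'$ is continuous, $O=\{U\nu'<1-2b\}$ is an
open set containing $F$. On $O$ the right hand side is at most $1-b+o(1)$, by Lemma
\ref{conc} (ii). Outside $O$ we have $U_t\sigma_t\to0$ uniformly, because
$U_t\le s\,t\,d^{-s-1}$ and $\sigma_t$ is supported in $F$. There the right hand
side is at most $1-\eta+o(1)$. This proves the claim.

For $T\ge t$ we have $U[\nu_t]\ge g_T[\nu_t]+U_t[\sigma_t]$. Also $\nu_t\to\nu'$
weakly. Letting $t\to0$ and then $T\to0$ we get
$$
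\liminf_{t\to0}U[\nu_t]\ge U[\nu']+a\,\nu'(F)/2 .
$$
By Lemma \ref{kato} (ii) we can choose $\eta$ and $K$ so that $\nu'$, $U[\nu']$ and
$\nu'(F)$ are arbitrarily close to $\nu$, $U[\nu]$ and $\nu(F)$. Hence every
neighborhood of $\nu$ in ${\cal K}$ contains a measure of energy at least
$U[\nu]+a\,\nu(F)/4$. This contradicts continuity.
\end{proof}

\begin{theorem}
\label{subset}
Let $X$ be a compact metric space, $s>0$ and $0<\eps<1$. Assume $\Cp(X)>0$. Then $X$
has an $\eps$-sparse compact subset $Y$ with
$$
\Cp(Y)\ge\max\Big\{\frac1{24}\Big(\frac{\eps}{18}\Big)^s,\
\Big(\frac\eps7\Big)^{24s}\Big\}\,\Cp(X).
$$
\end{theorem}

\begin{proof}
Define $\vartheta$ and $A$ by
$$
1+\frac{s}{24\vartheta}=\Big(\frac6\eps\Big)^s,\qquad A=1+\frac s\vartheta .
$$
From $6^s-1\ge2^ss$ we get $\vartheta\le2^{-s-2}$. We have $A\le24(6/\eps)^s$, and
Bernoulli's inequality gives $A\le(6/\eps)^{24s}$.

Since $tk_t\le s\,g_t$, we have $\Psi_t\le AU$. By (\ref{frost}) and Lemma
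\ref{kato} (i), a minimizer of the energy on $X$, multiplied by $\Cp(X)/(2^sA)$,
belongs to ${\cal K}$. By density and Proposition \ref{baire} there is
$\nu\in{\cal K}$ with $U\nu=1$ $\nu$-a.e. and $\nu(X)>\Cp(X)/(3^sA)$. Choose a
compact set $Y\subseteq\{U\nu=1\}$ with $\nu(Y)\ge\Cp(X)/(3^sA)$. As $U\nu\le1$, we
have $\Cp(Y)\ge\nu(Y)$. This gives the stated bound, because $3\cdot6^{24}\le7^{24}$.

\medskip

It remains to show that $Y$ is $\eps$-sparse. Put $G_t=1-g_t\nu>0$. By the
definitions of ${\cal K}$ and $Y$,
\begin{equation}
\label{GY}
t\,k_t\nu\le\vartheta\,G_t\ \hbox{ on }X,\qquad U_t\nu=G_t\ \hbox{ on }Y .
\end{equation}
Let $B\subseteq Y$ be compact, with diameter $R>0$ and positive capacity. Fix
$x\in B$ and let $\nu_B$ be the restriction of $\nu$ to $B(x,2R)$. On this ball
$k_R(x,\cdot)\ge s(3R)^{-s-1}$, so (\ref{GY}) gives
$$
\nu_B(X)\le3^{s+1}R^s\,\vartheta\,G_R(x)/s .
$$
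Let $y\in B$. For $z\notin B(x,2R)$ we have $d(y,z)>R$, and then
$U_R(y,z)\le2^{s+1}R\,k_R(y,z)$. From (\ref{GY}) and Lemma \ref{elem} (iii),
$$
U_R\nu_B(y)\ge(1-2^{s+1}\vartheta)\,G_R(y)\ge G_R(y)/2\ge G_R(x)/4 .
$$
Let $\pi$ minimize the $U_R$-energy on $B$ and let $W=U_R[\pi]$. By (\ref{frost})
and Lemma \ref{kato} (i), $\|U_R\pi\|\le2^{s+1}W$. Hence
$$
\frac{G_R(x)}4\le\int U_R\nu_B\,d\pi=\int U_R\pi\,d\nu_B
\le6^{s+1}\,W R^s\,\vartheta\,\frac{G_R(x)}{s},
$$
that is $W\ge(6R)^{-s}s/(24\vartheta)$. On $B\times B$ we have
$U\ge U_R+(2R)^{-s}$. Therefore
$$
\frac1{\Cp(B)}\ge W+(2R)^{-s}\ge(6R)^{-s}\Big(1+\frac{s}{24\vartheta}\Big)
=(\eps R)^{-s}. \qedhere
$$
\end{proof}

\begin{remark}
For fixed $s$ the order $\eps^s$ is optimal, since every $\eps$-sparse compact
subset has capacity at most $(\eps\diam X)^s$.
\end{remark}

\begin{corollary}
\label{all}
There is an absolute constant $c>0$ with the following property. Let $X$ be a
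compact metric space and $s>0$, with $\Cp(X)>0$. Then there is a Kato measure $m$
whose support $Y$ satisfies $\Cp(Y)\ge c^s\,\Cp(X)$, such that $d^{-s}$ satisfies
the complete maximum principle on $Y$ and is the Green function, in the sense of
(\ref{green}), of an $m$-symmetric pure jump Hunt process on $Y$.
\end{corollary}

\begin{proof}
Take $0<c<(\eps_0/7)^{24}$ and apply Theorem \ref{subset} with $\eps=\eps_0$. Let
$\pi$ minimize the energy on the set obtained. By Lemma \ref{kato} (ii), $\pi$ has
Kato restrictions $m$ with mass arbitrarily close to $1$, and
$\Cp(\supp m)\ge m(X)^2/U[\pi]$. The support of $m$ is $\eps_0$-sparse, so Theorems
\ref{cmp} and \ref{form} apply.
\end{proof}

The hypothesis $\Cp(X)>0$ is necessary, because a Kato measure has finite energy. By
Frostman's lemma for compact metric spaces \cite{howroyd}, it holds for every $s$
smaller than the Hausdorff dimension of $X$.

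\end{document}
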